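# Minimization of streaming transducers: a counterexample and a short proof of a corrected criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Puppis state that streaming transducers have algebraically minimal models whenever their data structure has constrained domains and greatest common divisors, and they give a converse. We show that the sufficiency claim is false, already for finite transducers with one Boolean register, so it has no proof at full strength. We then add an amalgamation hypothesis and give a short, direct proof of the corrected statement. Over countable data structures with constants, this hypothesis is necessary and implies the existence of greatest common divisors. This proves the converse in a stronger form.

## 1 Introduction

A streaming transducer reads a word letter by letter and builds its output in a write-only memory, using updates from a fixed data structure. It is *algebraically minimal* if it is a quotient of a subobject of every equivalent transducer. The main theorem of Bianchini and Puppis [2, Theorem 1] summarizes three statements, which are Theorems 22–24 of their arXiv version.

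- **(S)** If the data structure has constrained domains and greatest common divisors (GCDs), then every realizable transduction has an algebraically minimal transducer.
- **(F)** If moreover all constrained domains are finitary, then every finite transducer is equivalent to a finite, algebraically minimal one.
- **(N)** Over a "standard" data structure, if every transduction has an algebraically minimal transducer, then GCDs exist.

None of the three asserts that constrained domains are necessary, and we treat them as a hypothesis of the sufficiency direction.

Our aim was a simpler proof of this theorem. As stated it cannot be proved, because (S) and (F) are false. A minimal transducer must perform every merge of control states that some equivalent transducer performs, and GCDs do not ensure that two merges can be performed together. The property that ensures this will be called *amalgamation*.

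**Theorem 1 (summary of Proposition 5 and Theorems 9–11).**

1. *Statements (S) and (F) are false.*
2. *Statement (S) holds if one also assumes countable amalgamation, and (F) holds if one also assumes finite amalgamation.*
3. *Over a countable data structure with constants, the existence of algebraically minimal models implies countable amalgamation, which implies the existence of GCDs. In particular, (N) holds, even without the coprimality condition in the definition of "standard".*

By item 3, the hypothesis added to (S) cannot be weakened over countable data structures with constants.

The argument of [2] goes through images of arbitrary morphisms, an initial transducer, uniqueness and distributivity of epi GCDs, and a right-invariant choice of divisors. Our proof of item 2 needs none of these. A single short lemma (Lemma 7) supplies the initial update of the minimal transducer, its transitions, and the morphisms into it.

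### 1.1 Related work

The model, the closure operator of Section 3.1, and the unary encoding used to prove necessity come from [2]. We do not use any of its lemmas. The plan of first pruning and then merging is the classical one, expressed categorically by Goguen [7] and by Colcombet and Petrişan [5]. Producing a GCD of all future outputs as early as possible is Choffrut's idea [3].

For transducers with outputs in a monoid, Gerdjikov [6] and Aristote [1] give minimization criteria that combine GCDs with cancellation laws. Our Proposition 13 is a typed variant of such criteria.

The closest precursor of our amalgamation condition is an observation of Colcombet and Petrişan [4] on automata over disjoint unions of vector spaces: identifying two equivalent configurations may force two control states into one with a larger domain. Our counterexamples exploit a non-transitive compatibility relation, a phenomenon familiar from incompletely specified machines [8].

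### 1.2 Organization of the paper

Sections 2 and 3 fix notation and recall the model. Section 4 gives the counterexamples. Section 5 proves the corrected criterion in both directions, Section 6 applies it to concrete data structures, and Section 7 concludes.

## 2 Preliminaries

We write $f;g$ for "first $f$, then $g$". An equality between possibly undefined expressions means that both are undefined, or both are defined and equal. Input alphabets are finite, and "countable" includes "finite".

In a category, an arrow $f$ is an *epi* if $f;k=f;k'$ implies $k=k'$. An arrow $m$ is a *strong mono* if, whenever $f;h'=h;m$ with $f$ an epi, there is a unique arrow $d$ such that $f;d=h$ and $d;m=h'$.

## 3 The transducer model

### 3.1 Data structures

A *data structure* $\mathbb D$ is a collection of sets, called *domains*, together with total functions between them, called *updates*. Updates include the identities and are closed under composition. Two domains are distinguished: a singleton $\{d_\triangleright\}$ and the *output domain* $O$.

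We say that $\mathbb D$ *has constants* if every function from $\{d_\triangleright\}$ to a domain is an update. It is *countable* if there are countably many domains and updates, and each domain is countable.

An update $g$ *divides* $u$ if $u=g;v$ for some update $v$. A *GCD* of a set of updates is a common divisor that is divided by every common divisor.

Starting from a structure of *basic* domains and updates, a *constrained domain* is the solution set, within a basic domain, of a set of equations $u(x)=v(x)$ between basic updates. It is *finitary* if finitely many equations suffice. We say that $\mathbb D$ *has constrained domains* if its domains are all these solution sets, and its updates are all the functions obtained from basic updates by restricting source and codomain.

In that case, the *closure* $\operatorname{cl}(S)$ of a subset $S$ of a domain is the solution set of all the equations that hold on $S$. In any data structure, a subset $S$ of a domain $X$ is *dense* if any two updates $X\to Y$ that agree on $S$ are equal.

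**Lemma 2 (closure).** *Let $\mathbb D$ have constrained domains, and let $S$ be a subset of a domain $X$.*

- *(a) We have $S\subseteq\operatorname{cl}(S)\subseteq X$, and $S$ is dense in $\operatorname{cl}(S)$.*
- *(b) If $S$ is dense in $X$ and an update $h$ on $X$ maps $S$ into $S'$, then $h$ can be seen as an update $X\to\operatorname{cl}(S')$.*

*Proof.* (a) The equations defining $X$ hold on $S$, which gives the inclusions. Two updates on $\operatorname{cl}(S)$ that agree on $S$ are restrictions of basic updates $u,v$, and $u=v$ is then one of the equations defining $\operatorname{cl}(S)$.

(b) If $u=v$ holds on $S'$, then $h;u$ and $h;v$ agree on $S$, hence on $X$. So $h(X)\subseteq\operatorname{cl}(S')$. ∎

### 3.2 Transducers and morphisms

A set $Q$ of *states*, each with a domain $X_q$, generates the *configuration space* $\langle Q\rangle=\{(q,x):q\in Q,\ x\in X_q\}$. States with empty domain contribute nothing and are discarded. A *transformation* is a partial function between configuration spaces that, at each state $q$, is either undefined or of the form $(q,x)\mapsto(q',u(x))$, for one state $q'$ and one update $u$. We regard $\{d_\triangleright\}$ and $O$ as one-state spaces.

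A *transducer* $A$ consists of a state set $Q$ and transformations

$$\delta_\triangleright:\{d_\triangleright\}\to\langle Q\rangle,\qquad \delta_a:\langle Q\rangle\to\langle Q\rangle\ \ (a\in\Sigma),\qquad \delta_\triangleleft:\langle Q\rangle\to O .$$

It is *finite* if $Q$ is finite. We write $A(s)$ for the configuration reached on $s\in\Sigma^*$, if any. The transducer *realizes* the partial function $\varphi(s)=\delta_\triangleleft(A(s))$.

A *morphism* $h:A\to B$ is a transformation such that

$$\delta^A_\triangleright;h=\delta^B_\triangleright,\qquad \delta^A_a;h=h;\delta^B_a,\qquad \delta^A_\triangleleft=h;\delta^B_\triangleleft .$$

By induction on $s$, every morphism satisfies

$$h(A(s))=B(s).\tag{1}$$

We call $C$ a *subobject* of $A$ if some morphism $C\to A$ is a strong mono. We call $M$ a *subquotient* of $A$ if some morphism from a subobject of $A$ to $M$ is an epi. A transducer is *(algebraically) minimal* if it is a subquotient of every transducer that realizes the same function.

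Two points of [2] allow more than one reading.

- Morphisms are declared total there, but the initial and final morphisms that are constructed are partial. We allow partial morphisms. A total morphism forces $A(s)$ and $B(s)$ to be defined for the same words, so even the empty transduction would have no minimal model.
- Epis and strong monos can be taken among transducer morphisms, as in the general definitions of [2]. They can also be taken among all transformations, as in [5] and in the criteria by which [2] establishes these properties. We take them among all transformations.

Our sufficiency results are stated for these conventions. The counterexamples and the necessity theorem hold under either choice on both points, because they use minimality only through Lemma 3(b), whose proof works in every case.

### 3.3 Pruned transducers

For a state $q$, let $S_q$ be the set of data $x$ such that $(q,x)$ is reachable. A transducer is *pruned* if every $S_q$ is non-empty and dense in $X_q$. This holds in particular if every configuration is reachable. The definition immediately gives the following principle:

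> **(D)** Two transformations out of the configuration space of a pruned transducer are equal if they agree on all reachable configurations.

**Lemma 3 (morphisms and pruned transducers).** *Let $B$ be pruned.*

- *(a) Every morphism into $B$ is an epi.*
- *(b) If $M$ is a subquotient of $B$, then there is a morphism $B\to M$.*

*Proof.* (a) By (1), the range of the morphism contains all reachable configurations of $B$. Now apply (D).

(b) Take morphisms $m:C\to B$ and $e:C\to M$, with $m$ a strong mono. By (a), $m$ is also an epi, so the square $m;\mathrm{id}=\mathrm{id};m$ yields an inverse $d$ of $m$. The inverse of a morphism is a morphism, and so is $d;e$. ∎

**Lemma 4 (pruning).** *If $\mathbb D$ has constrained domains, then every transducer $A$ has a pruned subobject $\operatorname{Reach}(A)$, with the same runs as $A$.*

*Proof.* Keep the states with $S_q\neq\emptyset$, and give them the domains $\operatorname{cl}(S_q)$. A transition from $q$ to $q'$ maps $S_q$ into $S_{q'}$. By Lemma 2, the transformations of $A$ therefore restrict to those of a pruned transducer $\operatorname{Reach}(A)$, and the inclusion $m$ is a morphism.

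Let $c=(q,x)$ be a configuration of $A$ outside $\operatorname{Reach}(A)$. There are transformations $k,k'$, undefined outside the state $q$, that differ at $c$ and satisfy $m;k=m;k'$. Indeed, if $S_q=\emptyset$, let $k$ be the identity at $q$ and let $k'$ be nowhere defined. Otherwise, use the two sides of an equation that holds on $S_q$ and fails at $x$.

Now suppose that $f;h'=h;m$ with $f$ an epi. Then $f;h';k=f;h';k'$, so $h';k=h';k'$, and $c$ is not in the range of $h'$. As this holds for every such $c$, restricting the codomain of $h'$ gives a transformation $d$ with $d;m=h'$. Since $m$ is total and injective, $d$ is unique and $f;d=h$. ∎

### 3.4 Vectors and rows

A *vector* on a domain $X$ is a family $V=(V[t])_{t\in T}$ of updates $X\to O$, indexed by a non-empty countable set $T$. Its *row* at $x\in X$ is the function $V(x):t\mapsto V[t](x)$. We write $f;V$ for the vector $(f;V[t])_{t\in T}$.

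Let $A$ realize $\varphi$. For a state $q$, let $V_q[t]$ be the update performed by reading $t$ from $q$ and then producing the output. We call $q$ *live* if this succeeds for some $t$. In that case $V_q$ is a vector, indexed by the words $t$ for which it succeeds.

For a word $s$, let $H_s$ be the partial function $t\mapsto\varphi(st)$, and call $s$ *live* if $H_s$ is defined somewhere. Then $s$ is live exactly when it reaches a live state, and in that case

$$A(s)=(q,x)\quad\text{implies}\quad V_q(x)=H_s.\tag{2}$$

## 4 Greatest common divisors do not suffice

**Proposition 5 (one Boolean register).** *There is a data structure with finitary constrained domains and GCDs over which some finite transducer has no equivalent minimal transducer, finite or infinite. Hence (S) and (F) are false.*

*Proof.* Take the basic domains $\{d_\triangleright\}$ and $O=\{0,1\}$, with all functions as updates. The constrained domains are the subsets of these two sets. They are finitary, and all functions between them are updates.

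Consider a set of updates $X\to Y$. If $X$ is non-empty and some member is injective, then every common divisor is injective and hence divides $\mathrm{id}_X$. So $\mathrm{id}_X$ is a GCD. If $X$ is non-empty and no member is injective, then all members are constant, and the map $X\to\{d_\triangleright\}$ is a GCD. If $X$ is empty, there is only one update $X\to Y$, and it is its own GCD.

Let $\Sigma=\{a,b,c\}$. Define $\varphi(w)=1$ for $w\in\{aa,bb,cc\}$, and $\varphi(w)=0$ for all other words. For distinct letters $\ell_0,\ell_1$, with $\ell_2$ the remaining letter, the following four-state transducer $A_{\ell_0\ell_1}$ realizes $\varphi$.

| State | Domain | On reading $\ell$ | Output |
|---|---|---|---|
| $q_0$ (initial) | $\{d_\triangleright\}$ | go to $(p,0)$, $(p,1)$ or $p'$, according as $\ell$ is $\ell_0$, $\ell_1$ or $\ell_2$ | $0$ |
| $p$ | $x\in\{0,1\}$ | go to $(o,1)$ if $\ell=\ell_x$, and to $(o,0)$ otherwise | $0$ |
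| $p'$ | $\{d_\triangleright\}$ | go to $(o,1)$ if $\ell=\ell_2$, and to $(o,0)$ otherwise | $0$ |
| $o$ | $x\in\{0,1\}$ | go to $(o,0)$ | $x$ |

All its configurations are reachable. So a minimal transducer $M$ for $\varphi$ would receive morphisms from both $A_{ab}$ and $A_{bc}$, by Lemma 3(b). By (1), the first morphism forces $M(a)$ and $M(b)$ to have the same state, and the second does the same for $M(b)$ and $M(c)$.

These three configurations are distinct, because $H_a,H_b,H_c$ are distinct. Some domain would thus have three elements, and none does. ∎

The gap in [2] is in item (5) of the proof of Proposition 21 ("final transducer"). That item asserts that words reaching the same state of a pruned transducer have isomorphic residual vectors. The argument needs each such word to induce an epi, whereas these words are only jointly epi. In our example, an epi from $\{d_\triangleright\}$ has a singleton codomain, so the residual of $H_s$ is $H_s$ itself. Yet $H_a\neq H_b$, although $a$ and $b$ reach the same state of $A_{ab}$.

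The failure is not caused by the bound on the memory. It also affects *upward string-to-term transducers* (STTs) with copyless, non-erasing updates, for which [2, Theorem 38] claims minimal models. Their data are tuples of ground terms, an update is a tuple of terms in which each input variable occurs exactly once, and the output is one term.

**Proposition 6 (upward STTs).** *Over a ranked alphabet with constants $0,1$ and a binary symbol $\sigma$, some finite, copyless, non-erasing upward STT has no equivalent minimal one.*

*Proof.* Let $\varphi$ be defined only on the following words:

$$\varepsilon\mapsto0,\qquad a\mapsto 1,\quad b\mapsto 0,\quad c\mapsto 1,\qquad aa\mapsto\sigma(1,0),\quad ba\mapsto\sigma(0,0),\quad ca\mapsto\sigma(0,1).$$

One finite transducer for $\varphi$ sends $a$ and $b$ to a common state, with $1$ or $0$ in a register $x$. This state outputs $x$, or outputs $\sigma(x,0)$ after a further $a$. Another transducer does the same for $b$ and $c$, using $\sigma(0,x)$. In both, the remaining first letter leads to its own state without registers.

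By Lemmas 4 and 3(b), the words $a,b,c$ would all reach one state of a minimal $M$. The output update of this state is a term that takes both values $0$ and $1$, so it is a variable. As updates are non-erasing, the state has exactly one register, which holds the output. Then $M(a)=M(c)$, contradicting $\varphi(aa)\neq\varphi(ca)$. ∎

## 5 A corrected criterion for transducer minimization

### 5.1 Amalgams and envelopes

We need GCDs only for updates into the output domain.

**Assumption 1 (existence of GCDs).** *Every non-empty set of updates $X\to O$ has a GCD.*

A family of vectors $(V_i)_{i\in I}$ is *connected* if the graph that joins two members when they have a row in common is connected. An *amalgam* of the family is a vector $W$, together with updates $f_i$, such that for all $i,j\in I$, possibly equal, and all data $x,y$,

$$V_i=f_i;W\qquad\text{and}\qquad V_i(x)=V_j(y)\ \Longrightarrow\ f_i(x)=f_j(y).$$

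In particular, every row of every $V_i$ is a row of $W$.

**Assumption 2 (finite, resp. countable, amalgamation).** *Every finite, resp. countable, connected family of vectors has an amalgam.*

The two assumptions interact only in the next lemma.

**Lemma 7 (envelope).** *Let $\mathbb D$ have constrained domains, GCDs and finite amalgamation. Let $R$ be a non-empty set of rows of a vector $U$. Then there are a vector $W$ on a domain $Y$ and a dense subset $\{y_r:r\in R\}$ of $Y$, with $W(y_r)=r$, that have the following property.*

> **(★)** *If $V$ is a vector on $X$, and $S$ is a non-empty dense subset of $X$ with $V(x)\in R$ for all $x\in S$, then some update $X\to Y$ maps every $x\in S$ to $y_{V(x)}$.*

*Proof.* Choose data $z_r$ with $U(z_r)=r$. Let $g$ be a GCD of the entries of $U$, and write $U=g;W'$. Put $y_r=g(z_r)$ and $Y=\operatorname{cl}\{y_r:r\in R\}$, and let $W$ be the restriction of $W'$ to $Y$. Then $W(y_r)=r$, and the $y_r$ are dense by Lemma 2(a).

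Let $V$ and $S$ be as in (★). Since $V$ and $U$ share a row, they have an amalgam:

$$V=f;Z,\qquad U=f';Z,\qquad f(x)=f'(z_{V(x)})\ \text{ for all }x\in S .$$

The update $f'$ is a common divisor of $U$, so $g=f';k$ for some $k$. Hence $f;k$ maps each $x\in S$ to $g(z_{V(x)})=y_{V(x)}$. By Lemma 2(b), it is an update into $Y$. ∎

### 5.2 The final pruned transducer

**Proposition 8 (final transducer).** *Let $\mathbb D$ have constrained domains and GCDs, and let $A$ realize $\varphi$. Suppose that countable amalgamation holds, or that finite amalgamation holds and $A$ is finite. Then $\varphi$ is realized by a pruned transducer $M$ that receives a morphism from every pruned transducer realizing $\varphi$.*

*Proof.* **States.** Call two members of $\mathcal H=\{H_s:s\text{ live}\}$ *compatible* if they are rows of a common vector. This relation is symmetric. It is reflexive by (2), and transitive by amalgamation of two vectors. Its classes will be the states of $M$.

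We claim that each class $R$ consists of rows of a single vector. For each reachable live state $q$ of $A$, fix a word reaching $q$, and let $r_q\in\mathcal H$ be its row. Take the vectors $V_q$ with $r_q\in R$. For each two such states $q,q'$, add a vector that has both $r_q$ and $r_{q'}$ as rows. This family is connected and countable, and it is finite if $A$ is. By (2), every member of $R$ is a row of one of these $V_q$, hence of an amalgam of the family. This proves the claim.

Lemma 7 now gives a vector $W_R$ on a domain $Y_R$, and data $y_r$ for $r\in R$. The domain of the state $R$ is $Y_R$. For live $s$, put $c_s=(R,y_{H_s})$, where $R$ is the class of $H_s$. For all other $s$, leave $c_s$ undefined.

**Transformations.** If $\varepsilon$ is live, the initial update of $A$, composed with the vector of the state it enters, is a vector on $\{d_\triangleright\}$ with the single row $H_\varepsilon$. Applying (★) to it gives $\delta_\triangleright$ with $\delta_\triangleright(d_\triangleright)=c_\varepsilon$. Otherwise, $\delta_\triangleright$ is undefined.

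Next, fix a class $R$ and a letter $a$, and let $T$ be the index set of $W_R$. If no word of $T$ begins with $a$, leave $\delta_a$ undefined at $R$. Otherwise, the vector $V$ given by $V[t]=W_R[at]$ satisfies

$$V(y_{H_s})=H_{sa}\qquad\text{whenever } H_s\in R .$$

These rows are compatible, so they lie in one class $R'$. Property (★) for $R'$ gives an update $Y_R\to Y_{R'}$ that maps each $y_{H_s}$ to $y_{H_{sa}}$, and we use it for $\delta_a$. In both cases, $\delta_a(c_s)=c_{sa}$.

Finally, at the state $R$, let $\delta_\triangleleft$ be $W_R[\varepsilon]$ if $\varepsilon\in T$, and undefined otherwise.

By induction, $M(s)=c_s$ for all $s$. So $M$ is pruned, and its output on $s$ is $H_s(\varepsilon)=\varphi(s)$.

**Morphisms.** Let $B$ be pruned and realize $\varphi$. At a live state $q$ of $B$, the rows $V_q(x)$ with $x\in S_q$ belong to $\mathcal H$ by (2), and they lie in one class $R$. Let $e$ send $q$ to $R$, with the update given by (★). At the other states, leave $e$ undefined. Then $e(B(s))=M(s)$ for every $s$.

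The case $s=\varepsilon$ is the first morphism equation. The other two hold at every reachable configuration $B(s)$, since

$$e(\delta^B_a(B(s)))=M(sa)=\delta^M_a(e(B(s)))\qquad\text{and}\qquad \delta^B_\triangleleft(B(s))=\varphi(s)=\delta^M_\triangleleft(e(B(s))).$$

By (D), they hold everywhere. ∎

### 5.3 Minimization results

**Theorem 9 (minimal transducer).** *If $\mathbb D$ has constrained domains, GCDs and countable amalgamation, then every realizable transduction has an algebraically minimal transducer.*

*Proof.* Let $M$ be given by Proposition 8, and let $B$ realize the same transduction. By Lemma 4, $\operatorname{Reach}(B)$ is a pruned subobject of $B$. It therefore has a morphism into $M$, which is an epi by Lemma 3(a). ∎

**Theorem 10 (minimal finite transducer).** *If $\mathbb D$ has constrained domains, GCDs and finite amalgamation, then every finite transducer $A$ is equivalent to a finite, algebraically minimal one. If the constrained domains are finitary, the domains of this transducer are finitely presented.*

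*Proof.* The previous proof applies unchanged. Every state of $M$ is reachable, so by (1) it is the image of a state of $\operatorname{Reach}(A)$. Thus $M$ has no more states than $A$. The last claim is immediate. ∎

We turn to the converse, which does not need constrained domains.

**Theorem 11 (necessity).** *Let $\mathbb D$ be countable and have constants.*

- *(a) If every realizable transduction over a two-letter alphabet has an algebraically minimal transducer, then countable amalgamation holds.*
- *(b) Countable amalgamation implies Assumption 1.*

*Proof.* (a) Let $(V_i)_{i\in I}$ be a countable connected family, with $V_i$ on $X_i$. We may assume that the common index set $T$ is a subset of $\mathbb N$. We may also assume that all $X_i$ are non-empty, since otherwise the family has one member and is its own amalgam. Choose distinct numbers $n(i,x)$ for $i\in I$ and $x\in X_i$, and put $s_{i,x}=\bullet^{n(i,x)}\#$.

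Define a transducer $A$ with states $p_n$ of domain $\{d_\triangleright\}$ and states $q_{i,n}$ of domain $X_i$, for $n\in\mathbb N$ and $i\in I$.

- The initial state is $p_0$.
- The letter $\bullet$ increments $n$ and leaves the data unchanged.
- The letter $\#$ leads from $p_{n(i,x)}$ to the configuration $(q_{i,0},x)$.
- For $t\in T$, the output update at $q_{i,t}$ is $V_i[t]$.

Everything else is undefined. Let $\varphi$ be the transduction realized by $A$. Up to renaming $t$ as $\bullet^t$, we have $H_{s_{i,x}}=V_i(x)$.

A second transducer $N$ for $\varphi$ has as states the rows $H_s$ of live words, each with domain $\{d_\triangleright\}$. It starts at $H_\varepsilon$, moves from $H_s$ to $H_{sa}$, and outputs the constant $H_s(\varepsilon)$, whenever these exist.

In both $A$ and $N$, every configuration is reachable. By Lemma 3(b), both have morphisms into a minimal transducer $M$. The morphism from $A$ gives states $m_i$ and updates $f_i$ such that

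$$M(s_{i,x})=(m_i,f_i(x)).$$

The morphism from $N$ shows that $M(s)$ depends only on $H_s$. Hence $V_i(x)=V_j(y)$ implies both $m_i=m_j$ and $f_i(x)=f_j(y)$. By connectedness, all the $m_i$ are one state $m$. Put $W[t]=V_m[\bullet^t]$ for $t\in T$. By (2), $V_i=f_i;W$, so we have an amalgam.

(b) Let $U$ be a non-empty set of updates $X\to O$, viewed as a vector. If $X$ is empty, then $U$ has one member, which is its GCD. Otherwise, for each of the countably many common divisors $f$, choose a vector $V_f$ with $U=f;V_f$. In particular, $V_{\mathrm{id}}=U$.

Since $V_f(f(x))=V_{\mathrm{id}}(x)$ for all $x\in X$, this family is connected. Take an amalgam $W$, with updates $k_f$. Then $U=k_{\mathrm{id}};W$, and $f;k_f=k_{\mathrm{id}}$ for every $f$. So $k_{\mathrm{id}}$ is a GCD. ∎

This contains (N). A standard data structure in [2] is countable and satisfies an additional coprimality condition, which we have not used. As in its proof in [2], the hypothesis of (N) ranges over transductions into any domain. It thus provides constants, since a transducer for $\varepsilon\mapsto x$ makes the constant $x$ an update. Applying Theorem 11 with each domain as $O$ yields all GCDs.

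Theorems 9 and 11 together give an exact criterion.

**Corollary 12 (characterization).** *Let $\mathbb D$ be countable, with constants and constrained domains. Every realizable transduction has an algebraically minimal transducer if and only if $\mathbb D$ has countable amalgamation.*

## 6 Applications

### 6.1 Sequential transducers and downward STTs

Under the following cancellation laws, amalgamation comes for free, so (S) and (F) hold as originally stated.

**Proposition 13 (amalgamation from cancellation).** *Let $\mathbb D$ have constants and GCDs. Suppose that*

- *(i) two updates $X\to Y$ that agree at one datum are equal;*
- *(ii) if $j:X\to X$ is an invertible update and $j;u=u$ for some update $u:X\to O$, then $j=\mathrm{id}$.*

*Then every connected family of vectors has an amalgam.*

*Proof.* As before, we may assume that all domains involved are non-empty. By (i), every update can then be cancelled on the left of a composition.

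Call a vector *reduced* if all its common divisors are invertible. If $V=g;W$ with $g$ a GCD of $V$, then $W$ is reduced. Indeed, if $k$ is a common divisor of $W$, then $g;k;l=g$ for some $l$. Cancelling $g$ gives $k;l=\mathrm{id}$. Cancelling $k$ in $k;l;k=k$ then gives $l;k=\mathrm{id}$.

We claim that if $W,W'$ are reduced and $W(y)=W'(y')$, then some invertible $j$ satisfies $W=j;W'$ and $j(y)=y'$. View the common row as a vector on $\{d_\triangleright\}$, and write it as $p;Z$ with $p$ a GCD. The constants $y$ and $y'$ are common divisors, so $p=y;k=y';k'$ for some $k,k'$. By (i), $W=k;Z$ and $W'=k';Z$. Hence $k$ and $k'$ are invertible, and $j=k;k'^{-1}$ proves the claim.

Now let $(V_i)$ be connected, and write $V_i=g_i;W_i$ with $W_i$ reduced. The family $(W_i)$ is connected too. Applying the claim along paths, we get one reduced $W$ and updates $f_i$ with $V_i=f_i;W$.

If $V_i(x)=V_{i'}(x')$, the claim gives an invertible $j$ with $j;W=W$ that maps $f_i(x)$ to $f_{i'}(x')$. By (ii), these two data are equal. ∎

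In a *downward STT*, the data are terms with placeholders at some leaves. The updates are the constants and the maps $t\mapsto t[\bar u]$, which substitute a fixed tuple $\bar u$ of such terms for the placeholders, from left to right.

Condition (i) holds because $t$ and $t[\bar u]$ determine $\bar u$. Condition (ii) holds because every substitution other than the identity adds symbols. A GCD of a non-empty set of tuples is their largest common prefix, in the spirit of anti-unification [9, 10]: keep the nodes at which, and above which, all tuples carry the same alphabet symbol, and replace the remaining subterms by placeholders. The same description applies to sets of constants.

Theorems 9 and 10 therefore give minimal downward STTs, which is the existence part of [2, Theorem 30]. The same checks, with longest common prefixes of words, recover the existence of Choffrut's minimal sequential transducers [3].

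### 6.2 Affine registers

The two forms of amalgamation are different, and a familiar data structure separates them. Take the basic domains $\mathbb Q^n$, all affine maps as updates, and $O=\mathbb Q$.

**Proposition 14 (affine registers).** *Over this data structure, every finite transducer is equivalent to a finite minimal one, but some realizable transduction has no minimal transducer.*

*Proof.* The constrained domains are the affine subspaces and the empty sets. They are finitary, and all affine maps between them are updates. Empty domains are handled as before.

A set $U$ of updates $X\to Y$ defines an affine map $X\to Y^U$ whose range is finite-dimensional. Identifying this range with some $\mathbb Q^n$ gives a common divisor $g$. If $f$ is any common divisor, then $f(x)=f(x')$ implies $g(x)=g(x')$. So $g$ factors affinely through the range of $f$, and the factor extends to the codomain of $f$. Thus $g$ is a GCD.

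The rows of finitely many vectors $V_i$ span a finite-dimensional space $E\subseteq\mathbb Q^T$. A linear bijection $W:\mathbb Q^n\to E$, with the updates $f_i=V_i;W^{-1}$, is an amalgam. So Theorem 10 applies.

On the other hand, let $e_n\in\mathbb Q^{\mathbb N}$ be the $n$-th unit sequence, and let $V_n$ be the vector on $\mathbb Q$ with rows $V_n(x)=x\,e_n$. These vectors share the zero row, so they form a connected family. Their rows span an infinite-dimensional space, so they have no amalgam. Theorem 11(a) gives the second claim. ∎

## 7 Conclusion

Constrained domains and GCDs do not guarantee algebraically minimal streaming transducers. Adding amalgamation repairs both sufficiency statements of [2], and the construction then rests on the envelope lemma. Over countable data structures with constants and constrained domains, countable amalgamation alone characterizes the existence of minimal models.

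For finite transducers we have shown only that finite amalgamation, together with GCDs, is sufficient, and an exact criterion remains to be found. We have not addressed effectiveness. For upward STTs, Proposition 6 shows that a general minimization result would need a different notion of minimality or a different class of updates.
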